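# Counting the spectral gaps of a dilated honeycomb network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Laplacian on the honeycomb graph with arbitrary edge lengths $a,b,c$ and a $\delta$ coupling of strength $\alpha$. We parametrize its spectral gaps by lattice points and find the exact critical couplings that separate finitely many gaps from infinitely many. Outside a set of shapes $(b/a,c/a)$ of Hausdorff dimension exactly $3/2$, the number of gaps is finite for every $\alpha$ and is asymptotic to
$$\frac{\sqrt3\,\Gamma(1/3)^6}{2^{8/3}\pi^5}\,(a+b+c)\,|\alpha|\qquad(\alpha\to\pm\infty).$$
This sharpens the main theorems of Exner and Turek on this model and removes their assumption $b=c$. It also answers their question whether the number of gaps can be finite and nonzero.

## 1. Introduction

Consider the hexagonal metric graph whose three families of parallel edges have lengths $a,b,c$. Let $H_\alpha$ act as $-d^2/dx^2$ on the edges. Functions in its domain are continuous, and at each vertex $v$ the outgoing derivatives sum to $\alpha\psi(v)$. A *gap* is a bounded component of $\mathbb R\setminus\sigma(H_\alpha)$. Let $G(\alpha)\le\infty$ be the number of gaps.

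### Previous results

The strongest results I know on $G(\alpha)$ are those of Exner and Turek [1]. They derived the spectral condition away from the Dirichlet points. They showed that $G(0)=0$, and that $G(\alpha)=\infty$ for $\alpha\neq0$ if all three lengths are commensurate. Their main theorems assume $b=c$ and state the following.

* If $a/b$ is not badly approximable, there are infinitely many gaps for every $\alpha\ne0$.
* If $a/b$ is badly approximable, there are no gaps for small $|\alpha|$, and infinitely many for $|\alpha|>\frac{4\pi}{\sqrt5}\min\{\frac2a,\frac1b\}$.

A further bound stated in [1] needs correction; see the end of Section 4. That paper leaves open the case of three general lengths, and whether a finite nonzero number of gaps (the *Bethe–Sommerfeld property*) can occur.

Later work on this property concerns lattices with one vertex per cell. For rectangular lattices, Exner and Turek [2, 3] expressed the critical couplings through one-sided Markov constants and gave the first Bethe–Sommerfeld quantum graphs. These require a badly approximable side ratio and a coupling in a bounded window. Turek [4] obtained a gap criterion, sufficient conditions for finiteness, and examples for cuboidal lattices. For the dilated honeycomb with $\alpha=0$, band touchings were studied by Band, Berkolaiko and Weyand [5].

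### New results

Put $\ell=(\ell_1,\ell_2,\ell_3)=(a,b,c)$, $L=a+b+c$ and $\omega=\ell/L$. For $y\in\mathbb R^3$, let $|y|$ be the Euclidean norm, $e(y)=y_1+y_2+y_3$ and $\sin y=(\sin y_j)_j$. Define
$$K=\{z\in\mathbb R^3:e(z)>|z|\},\qquad \Omega=\{y\in(-\tfrac\pi2,\pi)^3:\sin y\in K\},\qquad T(y)=\sum_j\tan\frac{y_j}2 .$$
For $\alpha\neq0$, call $n\in\mathbb Z^3$ **active** if there is a real $k$ with
$$y:=k\ell-\pi n\in\Omega,\qquad kT(y)=\alpha. \tag{1}$$

**Theorem 1 (the gaps).** Let $\alpha\ne0$. For active $n$, the number $k=k_n$ in (1) is unique. The map $n\mapsto k_n^2$ is a bijection from the active vectors onto the positive upper ends (if $\alpha>0$), or the positive lower ends (if $\alpha<0$), of the components of $\mathbb R\setminus\sigma(H_\alpha)$. Moreover,
$$G(\alpha)=\#\{n\neq0: n\text{ active}\}+G_0(\alpha),$$
where $0\le G_0\le2$, and $G_0=0$ if $\alpha>0$ or $|\alpha|$ is small.

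On the plane $V=\{e=0\}$, let $F$ be the Minkowski functional of the disc $\{\xi\in V:|\omega+\xi|<1\}$. Explicitly,
$$F(\xi)=\frac{\omega\cdot\xi+\sqrt{(\omega\cdot\xi)^2+(1-|\omega|^2)|\xi|^2}}{1-|\omega|^2}.$$
With $\|\cdot\|$ the distance to the nearest integer, put
$$d(q)=\max\{\|qb/a\|,\|qc/a\|\},\qquad \mu=\liminf_{q\to\infty}q\,d(q)\in[0,\infty].$$

**Theorem 2 (critical couplings).** For arbitrary $a,b,c$ let
$$\alpha_\pm=\frac{\pi^2}{2L}\,\liminf_{N\to\pm\infty}\ |N|\min_{n\in\mathbb Z^3,\ e(n)=N}F(N\omega-n).$$
Then $G(\alpha)<\infty$ if $0<\pm\alpha<\alpha_\pm$, and $G(\alpha)=\infty$ if $\pm\alpha>\alpha_\pm$. Moreover:

1. If $\mu=0$, then $G(\alpha)=\infty$ for all $\alpha\ne0$.
2. If $\mu>0$, then $G(\alpha)=0$ for all small $|\alpha|$.
3. $G(\alpha)$ is finite for every $\alpha$ if and only if $\mu=\infty$.

Let $\upsilon(\theta)=\liminf_{q\to\infty}q(q\theta-\lfloor q\theta\rfloor)$. For irrational $\theta$ this is the one-sided Markov constant of [2].

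**Theorem 3 (the case $b=c$).** Let $b=c$.

1. The critical couplings are
$$\alpha_+=\frac{\pi^2}2\min\Big\{\frac{3\upsilon(b/a)}{2a+b},\frac{\upsilon(a/b)}b\Big\},\qquad \alpha_-=\frac{\pi^2}2\min\Big\{\frac{3\upsilon(a/b)}{2a+b},\frac{\upsilon(b/a)}b\Big\}.$$
2. For almost every $a/b$ and all $\alpha\neq0$, the number of gaps below $E$ is asymptotic to $\frac{2L|\alpha|}{3\pi^2}\log E$ as $E\to\infty$.
3. Let $a/b=\theta=(3-\sqrt5)/2$, $\beta_0=0$, and $\beta_j=\frac{\pi}{\sqrt5}(\theta^{-j}-\theta^j)\tan\frac{\pi\theta^j}2$ for $j\ge1$. Then $\beta_j$ increases strictly to $\pi^2/(2\sqrt5)$, and $G(\alpha)=j$ for $\beta_j<\alpha b\le\beta_{j+1}$. Thus every finite number of gaps occurs.

The main result shows that typical lengths behave very differently from the case $b=c$. It uses the following condition:
$$\text{there are }\nu\in(0,1)\text{ and }c_0>0\text{ such that } d(q)\ge c_0q^{-\nu}\text{ for all }q\ge1. \tag{D}$$

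**Theorem 4 (number of gaps).** If (D) holds, then $G(\alpha)<\infty$ for every $\alpha$, and
$$\lim_{\alpha\to\pm\infty}\frac{G(\alpha)}{L|\alpha|}=\frac{\sqrt3\,\Gamma(1/3)^6}{2^{8/3}\pi^5}\approx0.3295. \tag{2}$$
Condition (D) holds whenever $a,b,c$ are algebraic and linearly independent over $\mathbb Q$, for example $(1,\sqrt2,\sqrt3)$. The set of shapes $(b/a,c/a)$ for which (2) fails has Hausdorff dimension $3/2$. So does the set of shapes for which $G(\alpha)=\infty$ for some $\alpha$.

In particular, almost every honeycomb network has the Bethe–Sommerfeld property at every sufficiently large coupling. Theorem 2 does not decide the borderline values $\alpha=\pm\alpha_\pm$, although Theorem 1 still applies there.

Half-angle tangents and their monotonicity were used in [1, 2, 4]. The new ingredient is the single cone condition $\sin y\in K$, which combines the two gap conditions of [1] and also covers the Dirichlet points. It is similar in spirit to the local test for band edges of discrete graphs in [6], which we do not use.

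## 2. Proof of Theorem 1

We have $K=\{e(z)>0,\ z_1z_2+z_2z_3+z_3z_1>0\}$, and any two coordinates of a point of $K$ have positive sum. Hence $z\in K$ exactly in the following two cases:

* all $z_j\ge0$, and at most one vanishes;
* one coordinate is negative, the other two are positive, and $\sum_j1/z_j<0$.

**Lemma 5.** If $y\in\Omega$ and $\tau_j=\tan(y_j/2)$, then $|y|\le2|\tau|<2T(y)$.

*Proof.* The first inequality is clear. The second says that $\tau\in K$, which is immediate if all $y_j\ge0$. Suppose $y_1<0$. Then $\sin|y_1|<\sin y_2$ and $|y_1|<\pi/2$, so $|y_1|<y_2$ and $T(y)>0$. Since
$$0>\sum_j\frac2{\sin y_j}=T(y)+\sum_j\frac1{\tau_j},$$
we get $\sum_j1/\tau_j<0$, so $\tau\in K$. ∎

In particular, $k$ in (1) has the sign of $\alpha$. We treat both signs together by letting $k$ range over the half-line
$$J=\{k:\varepsilon:=\alpha/k>0\}.$$

### The spectral condition

We use standard Floquet theory [7, Ch. 4]. The fibre operators act on triples $f_j\in H^2(0,\ell_j)$ satisfying
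$$f_j(0)=u,\quad f_j(\ell_j)=e^{i\vartheta_j}v,\quad \sum_jf_j'(0)=\alpha u,\quad -\sum_je^{-i\vartheta_j}f_j'(\ell_j)=\alpha v$$
for some $u,v\in\mathbb C$, where $\vartheta_1=0$. Their eigenvalues $\lambda_1(\vartheta)\le\lambda_2(\vartheta)\le\cdots$ are continuous in $\vartheta$, and $\sigma(H_\alpha)$ is the union of their ranges. Let
$$R=\{k\in J:k^2\notin\sigma(H_\alpha)\}.$$

When $\sin k\ell_j\neq0$, let $x_j\in(0,\pi)$ be the residue of $k\ell_j$ modulo $\pi$. Put $t_j=\tan(x_j/2)$, $s_j=1/\sin x_j$ and $\gamma_j=\cot x_j$. Then $s_j-\gamma_j=t_j$ and $s_j+\gamma_j=1/t_j$.

*Suppose no $\sin k\ell_j$ vanishes.* A solution of $-f''=k^2f$ is determined by $u,v$. The vertex conditions become
$$\Big(\varepsilon+\sum\gamma_j\Big)u=Zv,\qquad\Big(\varepsilon+\sum\gamma_j\Big)v=\bar Zu,\qquad Z=\sum_j\frac{e^{i\vartheta_j}}{\sin k\ell_j}.$$
With $S=\sum s_j$, the range of $|Z|$ is $[\max\{0,2\max_js_j-S\},S]$. As in [1], $k\in R$ if and only if $|\varepsilon+\sum\gamma_j|$ lies outside this interval. Since $\varepsilon+\sum\gamma_j>-S$, this means
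$$k\in R\iff U<0\quad\text{or}\quad A_i<0<B_i\ \text{ for some }i, \tag{3}$$
where
$$U=\sum_jt_j-\varepsilon,\qquad A_i=\sum_{j\ne i}t_j-\frac1{t_i}-\varepsilon,\qquad B_i=t_i-\sum_{j\ne i}\frac1{t_j}-\varepsilon .$$
Note that $B_i-A_i=2(2s_i-S)$.

*Suppose exactly one sine vanishes*, say $\sin k\ell_1=0$. Then $f_1=u\cos kx+w\sin kx$ and $v=\chi u$, where $\chi=\cos k\ell_1=\pm1$. The first derivative condition determines $w$ as a multiple of $u$. Eliminating $w$ from the second gives
$$u\Big(\varepsilon+\gamma_2+\gamma_3-\chi\sum_{j=2,3}\frac{\cos\vartheta_j}{\sin k\ell_j}\Big)=0.$$
So in this case
$$k\in R\iff|\varepsilon+\gamma_2+\gamma_3|>s_2+s_3\iff t_2+t_3-\varepsilon<0. \tag{4}$$

### Monotonicity

For $n\in\mathbb Z^3$, let $g_n(k)=T(k\ell-\pi n)-\alpha/k$ on the interval of those $k\in J$ for which $y=k\ell-\pi n\in(-\pi,\pi)^3$. At a zero of $g_n$,
$$g_n'(k)=\frac1k\frac{d}{dk}\big(kT(k\ell-\pi n)\big)=\sum_j\frac{\ell_j+k^{-1}\sin y_j}{2\cos^2(y_j/2)}>0,$$
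because $|\sin y_j|=|\sin k\ell_j|<|k|\ell_j$. Hence $g_n$ has at most one zero, and $k_n$ is unique.

It also follows that, immediately to the left of a point $k_0$, the function $g_n$ is negative if $g_n(k_0)\le0$ and positive otherwise. Where no sine vanishes, each of $U,A_i,B_i$ is locally one of the $g_n$, since $\tan\frac{x_j-\pi}2=-1/t_j$.

### The endpoints

Call $k_0\in J$ an *end* if $k_0\notin R$ and $(k_0-\eta,k_0)\subset R$ for some $\eta>0$. Under $k\mapsto k^2$, the ends correspond to the endpoints named in the theorem. We show that $k_0$ is an end if and only if (1) holds at $k_0$ for some $n$, and that this $n$ is unique.

*Case 0: no sine vanishes at $k_0$.* By (3) and monotonicity, an end satisfies
$$U(k_0)=0\qquad\text{or}\qquad A_i(k_0)=0<B_i(k_0)\ \text{ for some }i. \tag{5}$$
Conversely, (5) puts a left neighbourhood of $k_0$ in $R$. It also makes $|\varepsilon+\sum\gamma_j|$ an endpoint of the range of $|Z|$, so $k_0\notin R$. The four alternatives in (5) exclude each other, because $U>A_i$ and at most one $i$ has $2s_i>S$.

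A point $y=k_0\ell-\pi n\in\Omega$ is either $x=(x_1,x_2,x_3)$, or $x$ with one coordinate $x_i$ replaced by $x_i-\pi$. For $y=x$, condition (1) says $U=0$. For the other choice it says
$$A_i=0,\qquad 2s_i>S,\qquad t_i>1.$$
The first two conditions are the $i$-th alternative in (5), and they imply the third. Indeed, put $t=\sum_{j\neq i}t_j$. Then $A_i=0$ gives $1/t_i<t$, while $2s_i>S$ gives $t_i+1/t_i>t+1/t$. These are incompatible if $1/t_i\ge1$.

*Case 1: exactly one sine vanishes*, say the first. The only $y=k_0\ell-\pi n$ in $\Omega$ is $(0,x_2,x_3)$. As $k\uparrow k_0$ we have $t_1\to\infty$. So $U,A_2,A_3,B_1\to+\infty$, while $A_1=g_n$. Thus a left neighbourhood of $k_0$ lies in $R$ if and only if $g_n(k_0)\le0$. By (4), $k_0\notin R$ if and only if $g_n(k_0)\ge0$. So $k_0$ is an end exactly when $g_n(k_0)=0$.

*Case 2: at least two sines vanish.* No $k_0\ell-\pi n$ lies in $\Omega$. As $k\uparrow k_0$, at least two $t_j$ tend to $\infty$ and all $1/t_j$ stay bounded. So $U$ and all $A_i$ tend to $+\infty$, and $k_0$ is not an end.

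This proves the bijection.

If $\alpha>0$, then $\inf\sigma(H_\alpha)>0$, so exactly one positive upper end does not belong to a gap. Since $n=0$ is active, the formula for $G$ holds with $G_0=0$.

If $\alpha<0$, then $n=0$ is not active, and $G_0$ counts the gaps with lower end $\le0$. Every lower end equals $\max\lambda_j$ for some $j$. Imposing $u=v=0$ restricts the form domain by two linear conditions, so $\lambda_3\ge(\pi/\max\ell_j)^2>0$. Hence $G_0\le2$. Finally, fix $\vartheta\not\equiv0$. Then $\lambda_1(\vartheta)>0$ at $\alpha=0$, hence also for small $|\alpha|$, and in that case $G_0=0$. ∎

## 3. Proof of Theorem 2

For $n\in\mathbb Z^3$ write $N=N(n)=e(n)$ and $r=r(n)=N\omega-n\in V$. If $y=k\ell-\pi n$ and $h=e(y)$, then
$$kL=\pi N+h,\qquad y=\pi r+h\omega. \tag{6}$$
For active $n$, Lemma 5 gives
$$|h|<3\pi,\qquad |y|<2\alpha/k,\qquad \pi|r|\le3|y|<6\alpha/k. \tag{7}$$

The function $F$ is convex, positively homogeneous and comparable to $|\cdot|$. So $\Phi(z)=e(z)-F(z-e(z)\omega)$ is Lipschitz on $\mathbb R^3$. By the definition of $F$ we have $K=\{\Phi>0\}$. For $y$ as in (6),
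$$\Phi(\sin y)=h-\pi F(r)+O(|y|^3),\qquad T(y)=\tfrac h2+O(|y|^3)\qquad(y\to0). \tag{8}$$

**Lemma 6.** Fix $\alpha\ne0$ and $\eta>0$, and put $\Lambda=2L|\alpha|/\pi^2$. For all but finitely many $n$:

1. if $n$ is active, then $\alpha N>0$ and $|N|F(r)<\Lambda+\eta$;
2. if $\alpha N>0$ and $|N|F(r)<\Lambda-\eta$, then $n$ is active.

*Proof.* Under either hypothesis, only finitely many $n$ have $|N|$ below a given bound. So we may let $|N|\to\infty$.

For the first statement, (6) and (7) give $k=\pi N/L+O(1)$ and $y=O(1/|N|)$. In particular $\alpha N>0$. By (8),
$$\pi F(r)<h+O(|N|^{-3})=2\alpha/k+O(|N|^{-3}),$$
so $|N|F(r)\le\Lambda+o(1)$.

For the second, define $k,y$ by (6) with $h=\pi\lambda/|N|$ and $|\lambda-\Lambda|\le\eta/2$. Uniformly in $\lambda$, we have $y=O(1/|N|)$ and $kT(y)=\alpha\lambda/\Lambda+o(1)$. By the intermediate value theorem, $kT(y)=\alpha$ for some such $\lambda$. For this $\lambda$, (8) gives
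$$\Phi(\sin y)\ge\frac{\pi\eta}{2|N|}+O(|N|^{-3})>0,$$
so $y\in\Omega$. ∎

Theorem 1 and Lemma 6 prove the assertion about $\alpha_\pm$.

The linear maps $n\mapsto r(n)$ and $n\mapsto(n_1b/a-n_2,\ n_1c/a-n_3)$ on $\mathbb R^3$ have the same kernel $\mathbb R\ell$. Their values therefore have comparable norms. Also $n_1=\omega_1N-r_1$. Hence $\alpha_+$ and $\alpha_-$ each lie between two positive constant multiples of $\mu$, with constants depending on $\ell$. This proves statements 1 and 3.

The same comparison shows that, for $0<\nu\le1$,
$$\inf_{q\ge1}q^\nu d(q)>0\quad\Longrightarrow\quad |r(n)|\ge c_1|N|^{-\nu}\ \text{ whenever }N\neq0, \tag{9}$$
for some $c_1>0$. Indeed, either $|r|\ge\omega_1$ or $1\le|n_1|\le2|N|$.

Now let $\mu>0$. Then $d(q)$ never vanishes, so (9) applies with $\nu=1$. Suppose that $0<|\alpha|\le\pi/(2L)$ and that $n\neq0$ is active. Choose $j$ with $n_j\ne0$. If $|k|L\le\pi/2$, then $n_j=\pm1$, and Lemma 5 gives
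$$|\alpha|>|k|\cot(|k|\ell_j/2)\ge\pi/(2\ell_j),$$
a contradiction. So $|k|L>\pi/2$, and (6), (7) give
$$|N|\le7|k|L/\pi,\qquad |r|\le12L|\alpha|/\pi^2,\qquad |N||r|\le42L|\alpha|/\pi^2 .$$
For small $|\alpha|$, this contradicts (9) if $N\ne0$, and contradicts $|r|=|n|\ge1$ if $N=0$. Statement 2 now follows from Theorem 1. ∎

## 4. Proof of Theorem 3

**Part 1.** Since $r_2-r_3=n_3-n_2$, only vectors $n=(m,q,q)$ have $r$ close to $0$. For them,
$$r=\rho\,(-2,1,1),\qquad\rho=(mb-qa)/L.$$
We have $|(1-2w,w,w)|<1$ exactly when $0<w<2/3$. Hence
$$F(r)=\frac{3L\rho}{2a+b}\quad(\rho\ge0),\qquad F(r)=\frac{L|\rho|}{b}\quad(\rho\le0).$$
As $N\to+\infty$ with $\rho$ bounded, $N/L\sim m/a\sim q/b$. Therefore
$$N\rho=(1+o(1))\,m(mb/a-q)=-(1+o(1))\,q(qa/b-m). \tag{10}$$
Taking the lower limit separately over $\rho\ge0$ and $\rho\le0$ gives $\alpha_+$. Replacing $n$ by $-n$ changes the signs of $N$ and $\rho$, which gives $\alpha_-$.

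**Part 2.** Let $\theta=a/b$ and $\alpha>0$. By Lemma 6 and (10), the active vectors are those $(m,q,q)$ with $q>0$ and
$$-\frac{2\alpha}{\pi^2}\cdot\frac{2a+b}3<q(q\theta-m)<\frac{2\alpha}{\pi^2}\,b,$$
up to arbitrarily small changes of the two bounds and finitely many exceptions. For $\alpha<0$ one takes $-(m,q,q)$ and the reflected interval. In both cases the interval has length $4L|\alpha|/(3\pi^2)$.

By Schmidt's theorem [8], for each $t>0$ and almost every $\theta$, the number of integer solutions of $0\le q\theta-m<t/q$ with $1\le q\le Q$ is asymptotic to $t\log Q$. Apply this to $\theta$ and $-\theta$ for all rational $t$. Since $|k_n|=\pi q/b+O(1)$, the relevant $Q$ satisfies $\log Q=\frac12\log E+O(1)$, and the claim follows.

**Part 3.** This example is modelled on the golden-mean rectangle of [2, 3], whose thresholds are $2\beta_j$. Scale so that $b=1$, and put $\beta_*=\pi^2/(2\sqrt5)$.

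Let $\alpha>0$ and let $n\neq0$ be active. Since $\sin y_2+\sin y_3>0$ and $y_2-y_3\in\{0,\pm\pi\}$, we have $y_2=y_3\in(0,\pi)$. So $n=(m,q,q)$ with $q\ge0$. Put $\delta=q\theta-m\neq0$. Then $y_1=\pi\delta+\theta y_2$. The norm of $\delta$ in $\mathbb Q(\sqrt5)$ is the nonzero integer
$$D=\delta(\delta+\sqrt5\,q)=q^2-3qm+m^2 .$$

*Suppose $\delta<0$.* The cone condition reads $2\sin y_1+\sin y_2>0$, which implies $y_1>-y_2/2$. Hence
$$\pi|\delta|<(\theta+\tfrac12)y_2,\qquad T(y)>2\tan\tfrac{y_2}2-\tan\tfrac{y_2}4\ge\tfrac34y_2 .$$
The first inequality gives $|\delta|<1$, so $q\ge1$. Then $|D|\ge1$ gives $q|\delta|>1/\sqrt5$. Since $k>\pi q$,
$$\alpha=kT(y)>\frac{3\pi^2q|\delta|}{2(2\theta+1)}>\beta_* .$$

*Suppose $\delta>0$.* Then $\delta<1$ and $q\ge1$. For any such $(m,q)$, the set of $k$ with $y\in\Omega$ is an open interval starting at $\pi q$, on which $kT(y)$ increases to $\infty$. So $n$ is active exactly when
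$$\alpha>\pi q\tan\frac{\pi\delta}2=\beta_*(D-\delta^2)\frac{\tan(\pi\delta/2)}{\pi\delta/2}.$$
If $D\ge2$, this threshold exceeds $\beta_*$. The solutions with $D=1$ are the units of norm one in $(0,1)$. These are $\delta=\theta^j$ for $j\ge1$, with $q=(\theta^{-j}-\theta^j)/\sqrt5$, and their thresholds are the $\beta_j$. The product formulas for sine and cosine give
$$\beta_j=\beta_*\prod_{i\ge1}\frac{1-\delta^2/(2i)^2}{1-\delta^2/(2i+1)^2},\qquad\delta=\theta^j .$$
Each factor decreases strictly in $\delta$, so $\beta_j$ increases strictly to $\beta_*$. Theorem 1 completes the proof. ∎

**Remark.** Theorem 4.6(ii) of the arXiv version of [1] asserts infinitely many gaps whenever $a/b$ is badly approximable and $|\alpha|\ge4\pi/(\sqrt5a)$. Its proof uses Hurwitz's theorem with a prescribed side of approximation, and the assertion can fail.

Take $x=(\sqrt6-2)/4$ and $a/b=12+x$. As $q\to\infty$ with $qx-p\to0$, we have $4\sqrt6\,q(p-qx)=D'+o(1)$, where
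$$D'=8p^2+8pq-q^2=2(2p+q)^2-3q^2\neq0 .$$
Here $D'\equiv0,4,7\pmod 8$ and $D'\not\equiv1\pmod3$, so $D'\le-1$ or $D'\ge8$. With (10), this gives $\upsilon(a/b)\ge1/(4\sqrt6)$ and $\upsilon(b/a)\ge8/(4\sqrt6)$. Part 1 then yields $a\alpha_+>5.8>4\pi/\sqrt5$.

## 5. Proof of Theorem 4

Assume (D). Then $\mu=\infty$, so $G(\alpha)$ is always finite by Theorem 2.

Moreover, $a,b,c$ are linearly independent over $\mathbb Q$. Otherwise $b/a,c/a\in\mathbb Q+\mathbb Q\theta$ for a single real $\theta$, and Dirichlet's theorem for $\theta$ would give $\mu<\infty$. So $1,\omega_2,\omega_3$ are independent as well.

Put $\kappa(n)=\pi N/(L\alpha)$ and fix $M\ge7$. We count the active vectors with $\kappa(n)\le M$ by equidistribution, and the rest by the geometry of numbers.

### Step 1. The range $\kappa(n)\le M$

Use $(r_2,r_3)$ as coordinates on $V$. Let $V_0\subset V$ be the image of the cube $(-\pi,\pi)^3$ under $p(y)=(y-e(y)\omega)/\pi$. It is a bounded open convex polygon.

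Along each chord of the cube in direction $\omega$, the function $T$ has positive derivative and runs from $-\infty$ to $+\infty$. So $y\mapsto(p(y),T(y))$ is a diffeomorphism of the cube onto $V_0\times\mathbb R$. Let $Y$ be its inverse, and define the open set
$$W=\{(r,\kappa)\in V_0\times(0,\infty):Y(r,1/\kappa)\in\Omega\}.$$
Inside the cube, $\partial\Omega$ lies in finitely many zero sets of nonzero analytic functions. Hence $\partial W$ has measure zero.

Let $\eta=3\pi/(L|\alpha|)$. We make two observations.

* If $n$ is active, then $(r(n),k_n/\alpha)\in W$ and $|k_n/\alpha-\kappa(n)|<\eta$, by (6).
* If $\{r(n)\}\times[\kappa(n)-\eta,\kappa(n)+\eta]\subset W$, then $n$ is active. Indeed, the function $\kappa\mapsto L\alpha\kappa-\pi N-e(Y(r(n),1/\kappa))$ changes sign on this interval. At a zero, $k=\alpha\kappa$ satisfies (1), by (6).

Next, as $\alpha\to\pm\infty$,
$$\frac1{L|\alpha|}\sum_{n\in\mathbb Z^3}\delta_{(r(n),\kappa(n))}\longrightarrow\frac1\pi\,dr_2\,dr_3\,d\kappa\quad\text{vaguely on }V\times\mathbb R. \tag{11}$$
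To see this, test against $f(r)\mathbf 1_{[\kappa_1,\kappa_2]}(\kappa)$ with $f\in C_c(V)$. For fixed $N$, the point $(r_2,r_3)$ runs over $N(\omega_2,\omega_3)+\mathbb Z^2$. So the sum of $f$ is its periodization evaluated at $N(\omega_2,\omega_3)$. The integer $N$ runs over an interval of length $L|\alpha|(\kappa_2-\kappa_1)/\pi$, and Weyl's equidistribution theorem gives (11).

Since $\eta\to0$, the two observations enclose our count between the counts in fixed inner and outer neighbourhoods of $W$. As $\partial W$ is null, (11) gives
$$\frac{\#\{n\text{ active}:\kappa(n)\le M\}}{L|\alpha|}\longrightarrow\frac1\pi\operatorname{vol}(W\cap\{\kappa\le M\}). \tag{12}$$

### Step 2. The range $\kappa(n)>M$

Implied constants in this step depend only on $\ell$, $\nu$ and $c_0$.

**Lemma 7.** For $Q\ge1$ and $0<\delta<1$, the number of nonzero $n\in\mathbb Z^3$ with $|N|\le Q$ and $|r|\le\delta$ is
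$$O\big(Q\delta^2+(\delta Q^\nu)^{2/(1+\nu)}\big).$$

*Proof.* These inequalities define a symmetric convex body $B\subset\mathbb R^3$ of volume $O(Q\delta^2)$. Let $P=\#(B\cap\mathbb Z^3)$. We may assume $P\ge2$.

If the lattice points of $B$ span $\mathbb R^3$, then $P\ge7$, and Blichfeldt's inequality [9] gives $P\le6\operatorname{vol}B+3$. Hence $P\le12\operatorname{vol}B$.

Otherwise they lie in a plane through $0$. Let $\rho\le1$ be their least mutual distance in the norm with unit ball $B$. Comparing areas in the plane gives $P(\rho/2)^2\le(3/2)^2$, so $P\le9\rho^{-2}$.

There is a nonzero lattice point $n\in\rho B$. It has $N\neq0$, since otherwise $|r|=|n|\ge1>\delta$. By (9), $c_1(\rho Q)^{-\nu}\le\rho\delta$. Hence $P\le9(\delta Q^\nu/c_1)^{2/(1+\nu)}$. ∎

Let $|\alpha|$ be large. By (6) and (7), an active $n$ with $\kappa(n)>M$ satisfies $|r|\le2L|\alpha|/|N|$. Split these vectors into the ranges
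$$Q_j<|N|\le2Q_j,\qquad Q_j=2^jML|\alpha|/\pi,\qquad j\ge0.$$
Apply Lemma 7 with $Q=2Q_j$ and $\delta=2L|\alpha|/Q_j\le2\pi/M<1$. The total number of these vectors is
$$\ll\sum_{j\ge0}\Big(\frac{\alpha^2}{Q_j}+\big(|\alpha|Q_j^{\nu-1}\big)^{2/(1+\nu)}\Big)\ll\frac{|\alpha|}M+|\alpha|^{2\nu/(1+\nu)} .$$
The last term is $o(|\alpha|)$ because $\nu<1$. Combining this with (12) and Theorem 1, and then letting $M\to\infty$, gives
$$\lim_{\alpha\to\pm\infty}\frac{G(\alpha)}{L|\alpha|}=\frac{\operatorname{vol}W}\pi .$$

In the coordinates $y=\pi r+h\omega$ we have $dy=\pi^2dr_2\,dr_3\,dh$. With $\kappa=1/T$, we have $|\partial\kappa/\partial h|=\omega\cdot\nabla T/T^2$. Both $\Omega$ and $T$ are invariant under permutations of the coordinates, and $e(\omega)=1$. Therefore
$$\lim_{\alpha\to\pm\infty}\frac{G(\alpha)}{L|\alpha|}=\frac I{\pi^3},\qquad I=\int_\Omega\frac{\partial_1T}{T^2}\,dy. \tag{13}$$

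### Step 3. Evaluation of $I$

Integrate first in $y_1$, using $\partial_1T/T^2=-\partial_1(1/T)$. At the endpoints that occur, either $T=\infty$ or $\sum1/\sin y_j=0$. In the latter case $T=-\sum\cot y_j$.

Write $\hat u=\sqrt{u^2-1}$. If $u=1/|\sin y_j|$, then $|\cot y_j|=\hat u$ and $|dy_j|=du/(u\hat u)$. Below, $u,v>1$ and $w=u+v$. Up to a null set there are three regions of $(y_2,y_3)$.

*(a) $y_2,y_3>0$.* Put $u=1/\sin y_2$ and $v=1/\sin y_3$. Then $y_1$ runs over $(-\arcsin\frac1w,\pi)$. Each $(u,v)$ comes from four points $(y_2,y_3)$, so the contribution has density
$$\frac1{u\hat u\,v\hat v}\sum_{\pm,\pm}\frac1{\hat w\pm\hat u\pm\hat v}$$
with respect to $du\,dv$.

*(b) $y_2<0<y_3$.* Put $w=1/|\sin y_2|$ and $v=1/\sin y_3$. The slice is nonempty exactly when $u=w-v>1$, and then $y_1$ runs over $(\arcsin\frac1u,\ \pi-\arcsin\frac1u)$. There is one value of $y_2$ and there are two of $y_3$. The density is
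$$\frac1{w\hat w\,v\hat v}\sum_\pm\Big(\frac1{\hat w-\hat u\pm\hat v}-\frac1{\hat w+\hat u\pm\hat v}\Big).$$

*(c) $y_3<0<y_2$.* This is (b) with $u$ and $v$ interchanged.

Since $\hat w^2-\hat u^2-\hat v^2=2uv+1$, we have
$$\Pi:=\prod_{\pm,\pm}(\hat w\pm\hat u\pm\hat v)=(2uv+1)^2-4\hat u^2\hat v^2=2(u^2+v^2+w^2)-3 .$$
Differentiate the product logarithmically in $\hat w,\hat u,\hat v$, treated as independent variables. This shows that the sums in (a), (b), (c) equal, respectively,
$$\frac{4\hat w(2uv+1)}\Pi,\qquad\frac{4\hat u(2wv-1)}\Pi,\qquad\frac{4\hat v(2wu-1)}\Pi .$$
The total density is therefore $4X/(\Pi\,uvw\,\hat u\hat v\hat w)$, where
$$\begin{aligned}X&=w\hat w^2(2uv+1)+u\hat u^2(2wv-1)+v\hat v^2(2wu-1)\\&=2uvw(u^2+v^2+w^2-3)+(w^3-u^3-v^3)=uvw\,\Pi .\end{aligned}$$
The last step uses $w^3-u^3-v^3=3uvw$. Thus
$$I=4\int_1^\infty\!\!\int_1^\infty\frac{du\,dv}{\sqrt{(u^2-1)(v^2-1)((u+v)^2-1)}} .$$

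The modified Bessel functions satisfy $1/\hat w=\int_0^\infty e^{-wt}I_0(t)\,dt$ and $K_0(t)=\int_1^\infty e^{-ut}\,du/\hat u$. By Tonelli's theorem, $I=4\int_0^\infty I_0K_0^2\,dt$.

This integral is classical. Insert $I_0(t)=\sum_mt^{2m}/(4^mm!^2)$ and the moments
$$\int_0^\infty t^{2m}K_0(t)^2\,dt=\frac{\sqrt\pi\,\Gamma(m+\frac12)^3}{4\,m!}$$
to obtain
$$I=\pi^2\,{}_3F_2\big(\tfrac12,\tfrac12,\tfrac12;1,1;\tfrac14\big)=\frac{\sqrt3\,\Gamma(1/3)^6}{2^{8/3}\pi^2}.$$
The last equality is Clausen's formula at the singular modulus $\sin(\pi/12)$. For it and for the moments, see [10, §§1, 3.3, 3.6]. With (13), this proves (2).

### Step 4. The exceptional shapes

Let $\mathcal E_\nu$ be the set of shapes for which $d(q)<q^{-\nu}$ for infinitely many $q$. Jarník's theorem [11] states that $\dim_H\mathcal E_\nu=3/(1+\nu)$ for $\nu\ge1/2$.

A shape outside $\mathcal E_\nu$ for some $\nu\in(0,1)$ satisfies (D). If $\mu<\infty$, then $G(\alpha)=\infty$ for all large $|\alpha|$, by Theorem 2. Hence, for every $\nu\in(\frac12,1)$,
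$$\mathcal E_1\subset\{\mu<\infty\}=\{G(\alpha)=\infty\text{ for some }\alpha\}\subset\{\text{(2) fails}\}\subset\mathcal E_\nu .$$
Letting $\nu\uparrow1$ proves both dimension statements.

Finally, Schmidt [12] proved the following. If $x_1,x_2$ are real algebraic numbers and $1,x_1,x_2$ are linearly independent over $\mathbb Q$, then for each $\epsilon>0$ only finitely many $q$ satisfy $q^{1+\epsilon}\|qx_1\|\|qx_2\|<1$. For $x_1=b/a$ and $x_2=c/a$, this gives (D) with any $\nu\in(\frac12,1)$. ∎
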